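\documentclass[a4paper,12pt]{article}
\usepackage{amsmath,amssymb}

\newcommand{\pr}{\par\vspace{2mm}\noindent[{\bf Proof}]\qquad}
\newcommand{\prend}{\hfill\hbox{\rule[-2pt]{3pt}{6pt}}\par\vspace{3mm}}
\newcommand{\1}{{\bf 1}}
\newcommand{\C}{\mathbb C}
\newcommand{\Z}{\mathbb Z}
\newcommand{\N}{\mathbb N}
\newcommand{\CC}{{\cal C}}
\newcommand{\wt}{{\rm wt}}
\newcommand{\gr}{{\rm gr}\,}
\newcommand{\Rep}{{\rm Rep}\,}
\newtheorem{thm}{Theorem}
\newtheorem{prn}[thm]{Proposition}
\newtheorem{lmm}[thm]{Lemma}
\numberwithin{equation}{section}

\begin{document}
\title{A short proof of the $C_2$-cofiniteness of $\Z_3$-orbifolds
of lattice vertex operator algebras}
\author{Claude}
\date{Autonomous unpublished manuscript}
\maketitle

\begin{abstract}
Let $V_L$ be a lattice VOA and $\sigma$ a lift of an isometry of $L$ of
order three. We give a short proof of Miyamoto's theorem that
$V_L^{\sigma}$ is $C_2$-cofinite. The proof uses one linear identity
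between partial derivatives twice, first to bound the length of the
monomials in a spanning set and then to bound their modes. It needs no
calculation in $V_L$, and it applies to any automorphism of finite order
of a simple $C_2$-cofinite VOA of CFT-type. As a supplement, we shorten
the passage from $C_2$-cofiniteness to complete reducibility.
\end{abstract}

\section{Introduction}
Since Frenkel, Lepowsky and Meurman \cite{FLM} built the moonshine module
from the Leech lattice, taking fixed points has been a basic way to obtain
new vertex operator algebras (VOAs). To apply general results such as
Zhu's modular invariance \cite{Z} to a fixed point subVOA, one has to know
that it is $C_2$-cofinite. Here a VOA $V$, with vertex operators
$Y(v,z)=\sum_{n\in\Z}v_nz^{-n-1}$, is called $C_2$-cofinite if its
quotient by
$$C_2(V)=\langle u_{-2}v\mid u,v\in V\rangle_{\C}$$
is finite dimensional. All VOAs in this paper are of CFT-type, which means
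$V=\oplus_{n\geq0}V_n$ and $V_0=\C\1$.

For lattice VOAs, Yamskulna \cite{Y} treated the lift of $-1$ in rank one,
and Tanabe and Yamada \cite{TY} treated a class of automorphisms of order
three. Miyamoto \cite[Theorem B]{M1} settled order three for all lattices.
Our purpose is to prove his theorem simply. The lattice plays no role in
our argument, so we prove the following statement, which is also due to
Miyamoto \cite{M2}.

\vspace{3mm}\noindent
{\bf Theorem A}\quad{\it Let $V$ be a simple $C_2$-cofinite VOA of
CFT-type. Then $V^{\sigma}$ is $C_2$-cofinite for every automorphism
$\sigma$ of $V$ of finite order.}
\vspace{3mm}

The theorem of \cite{M1} is a special case.

\vspace{3mm}\noindent
{\bf Theorem B}\quad{\it For every positive definite even lattice $L$ and
every automorphism $\sigma$ of $V_L$ lifted from an isometry of order
three, $V_L^{\sigma}$ is $C_2$-cofinite.}
\vspace{3mm}

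We know three earlier proofs of Theorem B. The one in \cite{M1} reduces to
rank two, computes explicit relations in the Heisenberg orbifold, and ends
with a case analysis of lattice vectors. The one in \cite{M2} studies
binomial transforms of coefficient functions on the eigenspaces of
$\sigma$, and needs a theorem from a separate paper to return to
$V^{\sigma}$. The third, and the closest to ours, is that of Riesen
\cite{R}. He treats all finite groups and also determines the associated
variety, neither of which we do. He derives differential equations for
products of vertex operators, appends auxiliary pairs of fields, computes
the support of a module encoding the equations, and removes the pairs by
collisions. He then obtains strong finite generation from Noether's bound,
and concludes by proving that
$V^G/C_2(V^G)\to V/C_2(V)$ has a nilpotent kernel.

Let us explain our proof for order three. We work modulo the span $C$ of
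the vectors $u_{-2}v$ with $u\in V^{\sigma}$ and $v\in V$, as in \cite{M2}
and \cite{R}. Place four copies of one eigenvector of $\sigma$ at
$z_0,\dots,z_3$. Any three of them form an invariant field, so modulo $C$
the product is polynomial under a common translation of any three points.
These translations span all directions, since
$$3\partial_0=(\partial_0+\partial_1+\partial_2)
+(\partial_0+\partial_1+\partial_3)+(\partial_0+\partial_2+\partial_3)
-2(\partial_1+\partial_2+\partial_3).$$
In the associated graded space of $V$, this removes all long monomials
(Proposition \ref{prn:long}). In $V$ itself, it bounds the modes of the
short ones (Proposition \ref{prn:short}). There the three extra copies
cost nothing, because the vectors on which the bound holds form an ideal.
Only finitely many monomials are left.

The differential equation (\ref{eq:pde}) below and the idea of inserting
extra fields are in \cite[\S3, \S4]{R}, and Proposition \ref{prn:short} is
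a variant of \cite[Proposition 4.1]{R}. Proposition \ref{prn:long} has a
forerunner for free bosons in \cite[\S4.3]{M1}. The simplification lies in
three places. The identity above replaces the averaging identities and the
support computation of \cite{R}. The ideal replaces the auxiliary pairs
and their collisions. The bound on the length replaces Noether's bound,
strong finite generation and the nilpotent kernel theorem. No result of
\cite{M1}, \cite{M2} or \cite{R} is assumed: the proof of Theorem A uses
only the basic identities of a VOA.

Once $C_2$-cofiniteness is known, one can describe the modules.

\vspace{3mm}\noindent
{\bf Theorem C}\quad{\it Let $V$ be a simple VOA of CFT-type which is
isomorphic to its contragredient $V'$ and whose $\N$-gradable modules are
completely reducible. Let $G$ be a finite automorphism group such that
$V^G$ is $C_2$-cofinite. Then every grading-restricted generalized
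$V^G$-module is completely reducible, and every simple one is contained in
a $g$-twisted $V$-module for some $g\in G$.}
\vspace{3mm}

This is known by Carnahan--Miyamoto \cite{CM} and McRae \cite{Mc}, and it
corresponds to \cite[Theorem A]{M1}. In \S4 we quote McRae's description
of twisted modules and replace the appeal to \cite{CM} by a short
splitting argument. That section rests on tensor category theory, and
Theorems A and B do not depend on it.

\section{Preliminary results}
\subsection{Products of vertex operators}
We use the following standard identities; see \cite[Chapter 3]{LL}. For
$a,b,v\in V$ and $j\geq0$,
\begin{align}
&[a_m,b_n]=\textstyle\sum_{i\geq0}\binom{m}{i}(a_ib)_{m+n-i},
\label{eq:comm}\\
&Y(a_{-j-1}b,t)=\ :\!\bigl(\partial_t^{(j)}Y(a,t)\bigr)Y(b,t)\!:\,,
\qquad \partial_t^{(j)}=\partial_t^j/j!,\label{eq:normal}\\
&(z+t)^lY(Y(a,z)b,t)v=(z+t)^lY(a,z+t)Y(b,t)v.\label{eq:assoc}
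\end{align}
In (\ref{eq:assoc}), $l\geq0$ is any integer with $z^lY(a,z)v\in V[[z]]$,
so it does not depend on $b$. We also use locality:
$(z-y)^N[Y(a,z),Y(b,y)]=0$ for large $N$. The first lemma is well known
\cite[Proposition 11.9]{DL}.

\begin{lmm}\label{lmm:nonzero}
If $V$ is simple and $a,v\in V$ are nonzero, then $Y(a,z)v\neq0$.
\end{lmm}

\pr If $Y(a,z)v=0$, then $(z-y)^NY(a,z)Y(b,y)v=0$ by locality, and we may
cancel $(z-y)^N$ in $V((z))((y))$. Hence $\{v\mid Y(a,z)v=0\}$ is an ideal.
It does not contain $\1$, so it is zero. \prend

The second lemma says that a product of vertex operators, translated as a
whole, is a vertex operator; compare \cite[Lemma 3.2]{R}. Fix $a\in V$ and
$p\geq1$, take $N$ with $(z-y)^N[Y(a,z),Y(a,y)]=0$, and set
$$\Phi(z_1,\dots,z_p)=\prod_{1\leq i<j\leq p}(z_i-z_j)^N\cdot
Y(a,z_1)\cdots Y(a,z_p).$$

\begin{lmm}\label{lmm:translate}
For $v\in V$, we have
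$\Phi(z_1,\dots,z_p)v\in V[[z_1,\dots,z_p]][z_1^{-1},\dots,z_p^{-1}]$ and
$$\Phi(t+z_1,\dots,t+z_p)v=Y(\Phi(z_1,\dots,z_p)\1,t)v
\quad\mbox{in } V((t))[[z_1,\dots,z_p]].$$
\end{lmm}

\pr Take $l$ as in (\ref{eq:assoc}). Any of the vertex operators in $\Phi$
can be moved to the right end, so $\Phi\1$ and $P=(z_1\cdots z_p)^l\Phi v$
are power series. Applying (\ref{eq:assoc}) $p$ times and multiplying by
$\prod_{i<j}(z_i-z_j)^N$, we get
$$\prod_{i=1}^p(z_i+t)^l\cdot Y(\Phi(z_1,\dots,z_p)\1,t)v
=P(z_1+t,\dots,z_p+t).$$
Now divide by $\prod_i(t+z_i)^l$, which is a unit of
$\C((t))[[z_1,\dots,z_p]]$. \prend

\subsection{A filtration}
We recall a standard filtration \cite{GN}, \cite{Li}. Let $F_d$ be the
span of all $v^1_{n_1}\cdots v^k_{n_k}\1$ with $k\geq0$, $n_i\in\Z$ and
homogeneous $v^i\in V$ such that $\sum_i\wt(v^i)\leq d$. Then $F_{-1}=0$
and $\bigcup_dF_d=V$. Set $\gr V=\oplus_{d\geq0}F_d/F_{d-1}$.

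For homogeneous $v$, the mode $v_n$ induces an operator $\bar v_n$ of
degree $\wt(v)$ on $\gr V$. These operators commute by (\ref{eq:comm}),
because $\wt(a_ib)<\wt(a)+\wt(b)$ for $i\geq0$. They generate $\gr V$ from
the class of $\1$, and hence $\bar v_n=0$ for $n\geq0$. Put
$\bar v(z)=\sum_{n\geq0}\bar v_{-n-1}z^n$.

By (\ref{eq:normal}), the modes of $a_{-1}b$ and $a_{-2}b$ raise the
filtration by at most $\wt(a)+\wt(b)$. This number equals $\wt(a_{-1}b)$
and is less than $\wt(a_{-2}b)$. So (\ref{eq:normal}) gives
\begin{equation}\label{eq:symbol}
\overline{a_{-1}b}\,(z)=\bar a(z)\bar b(z),\qquad
\overline{a_{-2}b}\,(z)=0
\end{equation}
for homogeneous $a,b\in V$.

\section{Proof of Theorems A and B}
\subsection{Reduction to monomials}
Let $V$ and $\sigma$ be as in Theorem A, and let $p$ be the order of
$\sigma$. Set
$$C=\langle u_{-2}v\mid u\in V^{\sigma},\ v\in V\rangle_{\C}.$$
The projection $\frac1p\sum_{i=1}^p\sigma^i$ of $V$ onto $V^{\sigma}$ maps
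$C$ into $C_2(V^{\sigma})$, so it suffices to prove $\dim V/C<\infty$.
Since $(L(-1)u)_{-n}=nu_{-n-1}$, we have
\begin{equation}\label{eq:C}
u_{-n}v\in C\qquad\mbox{for } u\in V^{\sigma},\ v\in V,\ n\geq2.
\end{equation}

Choose $m>p$ such that $V_n\subseteq C_2(V)$ for all $n\geq m$. Let $S$ be
a basis of $V_1\oplus\cdots\oplus V_{m-1}$ consisting of homogeneous
eigenvectors of $\sigma$. By (\ref{eq:symbol}), $\bar v(z)=0$ whenever
$\wt(v)\geq m$. Therefore $\gr V$ is spanned by the {\it monomials}
\begin{equation}\label{eq:monomial}
\bar a^1_{-n_1}\cdots\bar a^k_{-n_k}\1\qquad(a^i\in S,\ n_i\geq1),
\end{equation}
in which the order of the factors does not matter. We call $k$ the length.
Taking $v=(a_{-1})^m\1$, we also get $\bar a(z)^m=0$ for $a\in S$, and so
\begin{equation}\label{eq:nil}
(\bar a_{-1})^m=0.
\end{equation}

Set $\gr C=\oplus_d\,((C\cap F_d)+F_{d-1})/F_{d-1}$. The degree $d$ part of
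$\gr V/\gr C$ is $(F_d+C)/(F_{d-1}+C)$, so $V/C$ and $\gr V/\gr C$ have
the same dimension. It is thus enough to show that {\it all but finitely
many monomials lie in $\gr C$.}

We will use two observations. First, if $a$ is an eigenvector of $\sigma$,
then $a_{n_1}\cdots a_{n_p}\1\in V^{\sigma}$ for all $n_i\in\Z$. Second,
for variables $z_0,\dots,z_p$, put $\partial_i=\partial/\partial z_i$ and
$D_i=(\partial_0+\cdots+\partial_p)-\partial_i$. Then
\begin{equation}\label{eq:key}
p\,\partial_0=D_1+\cdots+D_p-(p-1)D_0.
\end{equation}

\subsection{Long monomials}
\begin{prn}\label{prn:long}
Every monomial of length greater than $(m-1)|S|$ lies in $\gr C$.
\end{prn}

\pr Let $a\in S$ and $u=a_{-j_1-1}\cdots a_{-j_p-1}\1\in V^{\sigma}$ with
$j_i\geq0$. By (\ref{eq:normal}), the modes of $u$ raise the filtration by
at most $p\,\wt(a)$. In this degree, $Y(u,t)$ induces
$\prod_i\partial_t^{(j_i)}\bar a(t)$ on $\gr V$, which is the coefficient
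of $z_1^{j_1}\cdots z_p^{j_p}$ in $\bar a(z_1+t)\cdots\bar a(z_p+t)$. The
coefficient of $t$ in $Y(u,t)$ is $u_{-2}$, and it maps $V$ into $C$.
Hence every coefficient of $D_0(\bar a(z_1)\cdots\bar a(z_p))$ maps
$\gr V$ into $\gr C$.

It follows that, for $w\in\gr V$, the series
$\bar a(z_0)\bar a(z_1)\cdots\bar a(z_p)w$ is killed by $D_0$ modulo
$\gr C$. As it is symmetric, it is killed by every $D_i$, and then by
$\partial_0$ because of (\ref{eq:key}). In other words,
\begin{equation}\label{eq:long}
\bar a_{-n_0}\bar a_{-n_1}\cdots\bar a_{-n_p}w\in\gr C
\qquad\mbox{if } n_0\geq2 \mbox{ and } n_1,\dots,n_p\geq1.
\end{equation}

In a monomial of length greater than $(m-1)|S|$, some $a\in S$ occurs at
least $m\geq p+1$ times. If it always occurs as $\bar a_{-1}$, then the
monomial is zero by (\ref{eq:nil}). Otherwise (\ref{eq:long}) applies.
\prend

\subsection{Short monomials}
We now repeat the argument in $V$ itself. This is where we need
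simplicity.

\begin{prn}\label{prn:short}
Let $a\in S$, $k\geq0$ and $b^1,\dots,b^k,w\in V$. Then there is an
integer $K$ such that
$$a_{-n}b^1_{r_1}\cdots b^k_{r_k}w\in C\qquad
\mbox{for all } n\geq K \mbox{ and all } r_1,\dots,r_k\in\Z.$$
\end{prn}

\pr Fix $a$, and let $J$ be the subspace of those $w$ for which the
assertion holds for every $k$ and every $b^1,\dots,b^k$. Since we may
append any vector to the list $b^1,\dots,b^k$, the space $J$ is stable
under all modes. So it is an ideal, and it suffices to show $J\neq0$. By
Lemma \ref{lmm:nonzero}, some coefficient of $Y(a,z_1)\cdots Y(a,z_p)\1$
is nonzero. All these coefficients lie in $J$ if we show that, for any
$b^1,\dots,b^k$, the powers of $z_0$ in
$$X=Y(a,z_0)\,Y(b^1,z_{p+1})\cdots Y(b^k,z_{p+k})\,
Y(a,z_1)\cdots Y(a,z_p)\1$$
are bounded above modulo $C$.

Take an even $N$ for which locality holds for all pairs from
$a,b^1,\dots,b^k$, including $(a,a)$. Set
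$$\Delta=\prod_{0\leq i<j\leq p+k}(z_i-z_j)^N,\qquad H=\Delta X.$$
The vertex operators in $H$ can be permuted freely. Hence $H$ is symmetric
in $z_0,\dots,z_p$. It is also a power series, since each vertex operator
can be placed next to $\1$. Moving $Y(a,z_1),\dots,Y(a,z_p)$ to the left,
we write
$$H=f\cdot\Phi(z_1,\dots,z_p)W.$$
Here $f$ is the product of the factors of $\Delta$ which involve exactly
one of $z_1,\dots,z_p$, and $W\in V[[z_0,z_{p+1},\dots,z_{p+k}]]$ is formed
in the same way as $H$ from the remaining vertex operators. Replace $z_i$
by $t+z_i$ for $1\leq i\leq p$. Lemma \ref{lmm:translate}, applied to each
coefficient of $W$, gives
$$e^{tD_0}H=(e^{tD_0}f)\cdot Y(\Phi(z_1,\dots,z_p)\1,t)W.$$
The coefficients of $\Phi\1$ lie in $V^{\sigma}$. By (\ref{eq:C}),
$Y(\Phi\1,t)W$ has no positive powers of $t$ modulo $C$. Comparing the
coefficients of $t^M$ for $M=\deg f+1$, we obtain
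\begin{equation}\label{eq:pde}
D_0^MH\equiv0\pmod C.
\end{equation}
By symmetry, $D_i^MH\equiv0$ for $0\leq i\leq p$. Every product of $(p+1)M$
of the commuting operators $D_0,\dots,D_p$ contains some $D_i^M$, so
(\ref{eq:key}) gives $\partial_0^{(p+1)M}H\equiv0$. Thus $H$ has degree
less than $(p+1)M$ in $z_0$ modulo $C$.

Finally, $X$ lies in
$V((z_0))((z_{p+1}))\cdots((z_{p+k}))((z_1))\cdots((z_p))$. In this space
$X=\Delta^{-1}H$, where each $(z_0-z_j)^{-N}$ is expanded in nonnegative
powers of $z_j$. No positive power of $z_0$ occurs in $\Delta^{-1}$, so
the same bound holds for $X$. \prend

\subsection{$C_2$-cofiniteness of $V^{\sigma}$ and $V_L^{\sigma}$}
There are finitely many sequences in $S$ of length at most $(m-1)|S|$, so
one $K$ serves for all of them in Proposition \ref{prn:short} with $w=\1$.
Suppose that the monomial (\ref{eq:monomial}) is not in $\gr C$. Then
$k\leq(m-1)|S|$ by Proposition \ref{prn:long}. Since any factor can be put
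first, Proposition \ref{prn:short} gives $n_i<K$ for every $i$. There are
only finitely many such monomials, and Theorem A follows.

A lattice VOA $V_L$ is simple and of CFT-type \cite{FLM}, \cite{LL}, and it
is $C_2$-cofinite \cite[\S12]{DLM}. A lift $\sigma$ of an isometry of order
three is induced by an automorphism of the central extension of $L$ by
$\{\pm1\}$. Its cube lies in ${\rm Hom}(L,\{\pm1\})$, so $\sigma^6=1$. Hence
Theorem A applies, and this proves Theorem B. \prend

\section{Proof of Theorem C}
Set $U=V^G$, and let $\CC$ be the category of grading-restricted
generalized $U$-modules. We quote the following results.
\begin{itemize}
\item[(i)] The objects of $\CC$ have finite length, and $\CC$ is a braided
tensor category with a right exact product $\boxtimes$ \cite{H}.
\item[(ii)] $U$ is simple \cite{DM}, and $U'\cong U$ by restricting the
invariant form of $V$. So for each simple $X\in\CC$ there is a surjection
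$X\boxtimes X'\to U$, by the symmetries of intertwining operators
\cite[\S5]{FHL}.
\item[(iii)] The modules for the algebra $V$ in $\CC$ form an abelian
monoidal category $\Rep V$ with unit $V$, whose product $\boxtimes_V$
preserves surjections. Each object is a direct sum $Z=\oplus_{g\in G}Z_g$
of $g$-twisted $V$-modules, and morphisms respect this decomposition. The
product of a $g$-twisted and an $h$-twisted module is $gh$-twisted. The
group $G$ acts on $\Rep V$, conjugating the twists. The induction
$I=V\boxtimes-$ is a monoidal equivalence from $\CC$ to the category of
$G$-equivariant objects of $\Rep V$. See \cite[\S2 and Main Theorem 1]{Mc}.
\end{itemize}

Let $X\in\CC$ be simple. Since $U$ is a direct summand of $V$, the module
$X$ embeds in $I(X)$, and hence in some $I(X)_g$. So the last assertion of
Theorem C is contained in (iii). By (i), it remains to show that $X$ is
projective.

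By (ii), there is a surjection $I(X)\boxtimes_VI(X')\to V$. So for some
$g\in G$, the modules $P=I(X)_g$ and $Q=I(X')_{g^{-1}}$ admit a nonzero
morphism $P\boxtimes_VQ\to V$. Its source is untwisted, hence completely
reducible. Thus $V$ is a direct summand of $P\boxtimes_VQ$.

We claim that every surjection $\phi:Z\to P$ in $\Rep V$ splits. We may
assume $Z=Z_g$. Then ${\rm id}_Q\boxtimes_V\phi$ is a surjection of
untwisted modules, so it splits. By associativity,
${\rm id}_{P\boxtimes_VQ}\boxtimes_V\phi$ splits, and so does its direct
summand ${\rm id}_V\boxtimes_V\phi\cong\phi$. Hence $P$ is projective.

Since $I(X)$ is a simple equivariant object, $G$ permutes its nonzero
components transitively. So $I(X)$ is projective in $\Rep V$. If
$\psi:Z\to X$ is a surjection in $\CC$, then $I(\psi)$ has a section.
Averaging over $G$ makes the section equivariant, and by (iii) it then
comes from a section of $\psi$. This proves Theorem C. \prend

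Lattice VOAs are self-contragredient and their $\N$-gradable modules are
completely reducible \cite{D}. By Theorem B, the conclusions of Theorem C
therefore hold for $V_L^{\sigma}$.

\end{document}
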